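\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mo}{\mathrm{mod}\,}
\newcommand{\ind}{\mathrm{ind}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathcal T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Infinite loops of indecomposable modules and linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite loop is a nonzero endomorphism of an indecomposable module which lies in the infinite radical of the module category. We prove that the faithful algebra of a stable tube of an artin algebra is concealed canonical, unless the tube carries infinite loops whose number grows linearly with the length of the modules. Over an algebraically closed field, we deduce that an algebra whose infinite loops grow sublinearly is tame of linear growth. All its stable tubes, one-parameter families and generic modules come from finitely many tame concealed and tubular quotient algebras. In particular, all loop-finite algebras, and all algebras whose Auslander-Reiten components are generalized standard, are of linear growth.
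\end{abstract}

\maketitle

\begin{center}
{\sc 0. Introduction}
\end{center}

All algebras are basic artin algebras over a commutative artin ring $K$, and $|V|$ is the length of a $K$-module $V$. For an algebra $A$, we write $\mo A$ for the category of finitely generated right $A$-modules, $\ind A$ for its full subcategory of indecomposable modules, $\Gamma_A$ for the Auslander-Reiten quiver, $\tau$ for the Auslander-Reiten translation, and $D$ for the standard duality. The intersection of all powers of the radical $\rad_A$ of $\mo A$ is the infinite radical $\rad_A^\infty$. It is the part of $\mo A$ which $\Gamma_A$ does not see, and a recurring theme of representation theory is that restrictions on $\rad^\infty_A$ force structure on $\mo A$.

The best understood restriction concerns cycles. An algebra $A$ is \textit{cycle-finite} if no cycle of nonzero nonisomorphisms in $\ind A$ contains a homomorphism from $\rad_A^\infty$. Skowro\'nski proved in \cite{Sk5} that cycle-finite algebras over an algebraically closed field are tame of polynomial growth. Malicki, de la Pe\~na and Skowro\'nski described in \cite{MPS} the support algebras of the cycle-finite cyclic components, and the module categories of all cycle-finite artin algebras. However, cycle-finiteness restricts cycles of every length, including those whose composition is zero. It fails for all representation-infinite selfinjective algebras, and already for the Kronecker algebra with one arrow added (Example \ref{ex1}).

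Two much weaker conditions appear in the work of Skowro\'nski \cite{Sk2}, \cite{Sk3}, \cite{Sk4}. The first is that every component $\mathcal C$ of $\Gamma_A$ be \textit{generalized standard}, that is, $\rad_A^\infty(X,Y)=0$ for all $X,Y$ in $\mathcal C$. The second, weaker still, is that $A$ be \textit{loop-finite}, that is, $\rad_A^\infty(M,M)=0$ for all $M$ in $\ind A$. Such algebras have long been known to be tame, which raises the problem of determining their growth and their one-parameter families of modules.

The difficulty lies in the stable tubes. The generalized standard components have been described by Malicki and Skowro\'nski \cite{MS} in terms of tilted algebras and the faithful algebras of generalized standard stable tubes. But these faithful algebras can be arbitrarily complicated \cite{Sk6}. The tool which identifies them as concealed canonical algebras is a criterion of Reiten and Skowro\'nski \cite{RS}, also used in \cite{JMS}. It requires that the tube has no external short paths. This is immediate for a cycle-finite algebra, whereas loop-finiteness imposes no visible condition on a short path.

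In this paper we remove the difficulty by turning one external short path into a sequence of indecomposable modules with many infinite loops. We cut the middle term of the path into a part which precedes the tube and a part which follows it. We enlarge both parts by the same long module of the tube, and then glue them together again. The enlargements are modelled on the elementary (Hecke) modifications of vector bundles on a curve. As a consequence, we solve the above problem over algebraically closed fields. The growth is linear, and it is enough to assume that the infinite loops are few compared with the length of the modules.

We state plainly what is not achieved. We do not decide whether every algebra of polynomial growth is of linear growth. Further, in contrast to \cite[Theorem 1.8]{MPS}, we do not describe the modules lying outside the stable tubes.

The paper is organized as follows. Section \ref{main} contains the main results, and Section \ref{tubes} the required properties of stable tubes. Theorem \ref{thm1} is proved in Section \ref{pf1}, and Theorem \ref{thm2} and its corollaries in Section \ref{pf2}. Section \ref{exs} contains examples. For background we refer to \cite{ASS}, \cite{ARS}, \cite{Ri}.

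\section{Main results and related background}\label{main}

Let $A$ be an algebra and $\T$ a stable tube of $\Gamma_A$. The \textit{faithful algebra} of $\T$ is $B(\T)=A/\ann_A(\T)$, where $\ann_A(\T)$ is the intersection of the annihilators of the modules in $\T$. Then $\T$ is a faithful stable tube of $\Gamma_{B(\T)}$.

Let $B$ be an algebra such that $\T$ is a component of $\Gamma_B$. An \textit{external short path} of $\T$ in $\ind B$ is a sequence $T\to X\to T'$ of nonzero homomorphisms in $\ind B$, with $T,T'$ in $\T$ and $X$ not in $\T$. For $E$ in $\ind B$, we denote by $L_\T(E)$ the $K$-module of those endomorphisms in $\rad_B^\infty(E,E)$ which factor through a module in $\add(\T)$. We refer to \cite{LP} for the concealed canonical algebras.

The first main result is a dichotomy valid for every stable tube of every artin algebra.

\begin{thm}\label{thm1}
Let $A$ be an algebra, $\T$ a stable tube of $\Gamma_A$, and $B=B(\T)$. Then exactly one of the following statements holds.
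\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item $B$ is a concealed canonical algebra, $\T$ is generalized standard and has no external short paths in $\ind B$, and $L_\T(E)=0$ for every $E$ in $\ind B$.
\item There are a real number $c>0$ and modules $E_1,E_2,\ldots$ in $\ind B$, of strictly increasing length, such that $|L_\T(E_n)|\geq c\,|E_n|$ for all $n$.
\end{enumerate}
\end{thm}

We say that an algebra $A$ has \textit{sublinear loops} if, for every $\varepsilon>0$, we have
\[ |\rad_A^\infty(M,M)|\leq \varepsilon |M| \]
for all modules $M$ in $\ind A$ of sufficiently large length. This class contains the loop-finite algebras, and hence the cycle-finite algebras and the algebras with all components generalized standard. It also contains the algebras for which $|\rad_A^\infty(M,M)|$ is bounded on $\ind A$.

Assume now that $K$ is an algebraically closed field. An algebra $A$ is \textit{tame} if, for each $d$, there are finitely many $K[x]$-$A$-bimodules $M_i$, free of rank $d$ over $K[x]$, such that all but finitely many indecomposable modules of dimension $d$ are isomorphic to fibres $M_i/(x-\lambda)M_i$ with $\lambda\in K$. Let $\mu_A(d)$ be the least possible number of these bimodules. Then $A$ is of \textit{polynomial growth} if $\mu_A(d)$ is bounded by a polynomial in $d$, and of \textit{linear growth} if $\mu_A(d)\leq md$ for a constant $m$ \cite{Sk1}. A \textit{generic module} is an indecomposable module of infinite length which has finite length over its endomorphism ring. A tame algebra is \textit{domestic} if and only if it has only finitely many generic modules \cite{CB2}.

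The following theorem is the second main result.

\begin{thm}\label{thm2}
Let $A$ be a finite dimensional algebra with sublinear loops over an algebraically closed field. Then $A$ is tame and has only finitely many quotient algebras $B_1,\ldots,B_p$ which are tame concealed or tubular. Moreover, the following statements hold.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item Every stable tube of the Auslander-Reiten quiver of $A$, or of a quotient algebra of $A$, is generalized standard, and its faithful algebra is one of $B_1,\ldots,B_p$.
\item In each dimension, all but finitely many modules in $\ind A$ belong to $\bigcup_{i=1}^p\ind B_i$.
\item Every generic $A$-module is a module over one of $B_1,\ldots,B_p$.
\item $A$ is of linear growth.
\item $A$ is domestic if and only if none of $B_1,\ldots,B_p$ is tubular.
\end{enumerate}
\end{thm}

For families of bricks, a polynomial bound alone can be extracted from Plamondon's parametrization of generically $\tau$-reduced components by $g$-vectors \cite{Pl}. That approach gives neither the linear bound nor the algebras $B_i$.

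When all components are generalized standard, we obtain a description of all but finitely many of them.

\begin{cor}\label{cor3}
Let $A$ be a finite dimensional algebra over an algebraically closed field, with $n$ simple modules, such that all components of $\Gamma_A$ are generalized standard. Then $A$ is of linear growth. With at most $2n$ exceptions, the components of $\Gamma_A$ are stable tubes over finitely many tame concealed or tubular quotient algebras of $A$.
\end{cor}

Recall that a module $M$ is \textit{rigid} if $\Ext^1_A(M,M)=0$, is \textit{$\tau$-rigid} if $\Hom_A(M,\tau M)=0$, and is a \textit{brick} if $\End_A(M)$ is a division ring. The next result corresponds to \cite[Theorem 1.10, Corollary 1.11]{MPS}. For loop-finite algebras it can also be derived from \cite{Sk3}.

\begin{cor}\label{cor4}
Let $A$ be a finite dimensional algebra with sublinear loops over an algebraically closed field. The following statements are equivalent, modules being counted up to isomorphism.
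\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item $\ind A$ contains only finitely many $\tau$-rigid modules.
\item $\ind A$ contains only finitely many rigid modules.
\item There are only finitely many bricks in each dimension.
\item $A$ is of finite representation type.
\end{enumerate}
\end{cor}

\section{Stable tubes}\label{tubes}

In this section $B$ is an algebra and $\T$ is a stable tube of $\Gamma_B$ of rank $r$. The modules on the mouth of $\T$ are called \textit{mouth modules}, and $\Omega$ denotes their direct sum. Thus $\tau\Omega\cong\Omega$.

For a mouth module $R$, the ray starting at $R$ is given by a chain of irreducible inclusions
\[ R=R[1]\subset R[2]\subset R[3]\subset\cdots. \]
Every module in $\T$ is of the form $R[m]$. We call $m$ its \textit{quasi-length}, $R$ its \textit{quasi-socle}, and $R[m]/R[m-1]\cong\tau^{-(m-1)}R$ its \textit{quasi-top}, where $R[0]=0$. For each $j$, the modules $R[m]/R[j]$ with $m>j$ form the ray starting at $\tau^{-j}R$. The canonical maps give almost split sequences
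\begin{equation}\label{ass}
0\to R[m]\to R[m+1]\oplus R[m]/R\to R[m+1]/R\to 0 .
\end{equation}
There are modules in $\T$ of arbitrarily large quasi-length with any prescribed quasi-socle and quasi-top.

Since the modules in $\T$ are filtered by mouth modules, a module $X$ satisfies $\Hom_B(X,\T)=0$ if and only if $\Hom_B(X,\Omega)=0$, and dually. We use freely that every homomorphism between modules from different components of $\Gamma_B$ lies in $\rad_B^\infty$. We also use that, for fixed $X$ and $Y$, we have $\rad_B^s(X,Y)=\rad_B^\infty(X,Y)$ for all large $s$.

\begin{lem}\label{lem1}
Assume that there is a nonzero nonisomorphism $f:R\to R'$ between mouth modules of $\T$. Then the modules $E_n=R'[nr]$ satisfy $|E_n|=n|\Omega|$ and $|\rad_B^\infty(E_n,E_n)|\geq n$ for all $n\geq 1$.
\end{lem}

\begin{proof}
We first show that $f$ extends to each $R[m]$. Let $f_m:R[m]\to R'$ extend $f$. It is not a split monomorphism, so it factors through the left-hand map of \eqref{ass}. The component $R[m]\to R[m]/R$ of that map vanishes on $R$. Hence the other component yields an extension $f_{m+1}:R[m+1]\to R'$ of $f$.

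For $m'>m$, the restriction of $f_{m'}$ to $R[m]$ belongs to $\rad_B^{m'-m}$. Taking $m'$ large, we see that $f$ has an extension in $\rad_B^\infty(R[m],R')$.

Now put $E=R'[nr]$. There are exactly $n$ indices $j\in\{1,\ldots,nr\}$ with $R'[j]/R'[j-1]\cong R$. For each of them, apply the above to the ray starting at $R'[j]/R'[j-1]$. We obtain an endomorphism
\[ E\to E/R'[j-1]\to R'\to E \]
in $\rad_B^\infty$ which vanishes on $R'[j-1]$ but not on $R'[j]$. Therefore the chain of $K$-modules $\{g\in\rad_B^\infty(E,E)\mid g(R'[j])=0\}$, for $0\leq j\leq nr$, has at least $n$ proper inclusions. The equality $|E|=n|\Omega|$ is clear.
\end{proof}

By \cite[Corollary 5.3]{Sk2}, the tube $\T$ is generalized standard if and only if its mouth modules are pairwise orthogonal bricks, that is, if and only if Lemma \ref{lem1} does not apply. The next two lemmas are well known, and we include their short proofs.

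\begin{lem}\label{lem2}
Assume that $\T$ is generalized standard. Let $M=R[m]$, and let $S$ be a mouth module.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item Every nonzero homomorphism $S\to M$ maps $S$ isomorphically onto $R$. Every nonzero homomorphism $M\to S$ induces an isomorphism $M/R[m-1]\to S$.
\item $|\End_B(M)|\geq m/r$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We show by induction on $m$, for all rays simultaneously, that $|\Hom_B(S,R[m])|=|\Hom_B(S,R)|$. Apply $\Hom_B(S,-)$ to \eqref{ass}. For $m=1$, the induced map $\Hom_B(S,R[2])\to\Hom_B(S,\tau^{-1}R)$ has image $\rad_B(S,\tau^{-1}R)=0$. This gives the claim for $R[2]$. For $m\geq2$, the module $R[m+1]/R$ is not isomorphic to $S$, so the induced sequence is short exact. By induction,
\[ |\Hom_B(S,R[m]/R)|=|\Hom_B(S,R[m+1]/R)|, \]
and hence $|\Hom_B(S,R[m+1])|=|\Hom_B(S,R[m])|$. It follows that every homomorphism $S\to M$ factors through $R$, and the first assertion follows since the mouth modules are orthogonal bricks. The second assertion is dual.

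(ii) If $1\leq j\leq m$ and $r$ divides $m-j$, then $M/R[m-j]\cong R[j]$. So $R[j]$ is the image of an endomorphism of $M$. Thus the submodules $\Hom_B(M,R[j])$ of $\End_B(M)$, for these $j$, are nonzero and strictly increasing. There are at least $m/r$ such $j$.
\end{proof}

\begin{lem}\label{lem3}
If $\T$ is faithful and generalized standard, then $\pd_BT\leq1$ and $\id_BT\leq1$ for all modules $T$ in $\T$.
\end{lem}

\begin{proof}
Since $\T$ is faithful, there are a module $U$ in $\add(\T)$, an epimorphism $U\to D(B)$ and a monomorphism $B\to U$. A nonzero homomorphism $D(B)\to\tau T$ would give a nonzero composition $U\to D(B)\to\tau T$. This composition lies in $\rad_B^\infty$, because $\T$ contains no injective module, which is a contradiction. Hence $\Hom_B(D(B),\tau T)=0$, and dually $\Hom_B(\tau^{-1}T,B)=0$. The claim follows from \cite[Lemma IV.2.7]{ASS}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

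The main step is the following proposition, in which the tube need not be faithful.

\begin{prop}\label{prop}
Let $B$ be an algebra and $\T$ a generalized standard stable tube of $\Gamma_B$ whose modules have projective and injective dimension at most one. Assume that $\T$ has an external short path in $\ind B$. Then there are $c>0$ and modules $E_1,E_2,\ldots$ in $\ind B$, of strictly increasing length, such that $|L_\T(E_n)|\geq c|E_n|$ for all $n$.
\end{prop}

Until the proof of the proposition is complete, we keep its assumptions and the notation of Section \ref{tubes}, and we omit the subscript $B$. For $T$ in $\add(\T)$ and $X$ in $\mo B$, the Auslander-Reiten formulas \cite[Corollary IV.2.14]{ASS} and the assumption on the homological dimensions give
\begin{equation}\label{ar}
\begin{gathered}
\Ext^1(T,X)\cong D\Hom(X,\tau T),\qquad \Ext^1(X,T)\cong D\Hom(\tau^{-1}T,X),\\
\Ext^2(T,X)=0=\Ext^2(X,T).
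\end{gathered}
\end{equation}

For a mouth module $R$, the two formulas give $|\End(\tau R)|=|\Ext^1(R,\tau R)|=|\End(R)|$. Hence the number $e=|\End(R)|$ does not depend on $R$. By Lemma \ref{lem2}(i) and \eqref{ar}, every module $M$ in $\T$ then satisfies
\begin{equation}\label{e}
|\Hom(M,\Omega)|=|\Hom(\Omega,M)|=|\Ext^1(M,\Omega)|=|\Ext^1(\Omega,M)|=e .
\end{equation}

Consider the following two classes of modules in $\mo B$, both closed under direct summands:
\[ \mathcal Q=\{Q\mid\Hom(Q,\T)=0\},\qquad
\mathcal N=\{N\mid \Hom(\T,N)=0 \text{ and } \Hom(\mathcal Q,N)=0\}. \]
By \eqref{ar}, we have $\Ext^1(\T,\mathcal Q)=0$ and $\Ext^1(\mathcal N,\T)=0$. For $N$ in $\mathcal N$ and $Q$ in $\mathcal Q$, put
\[ \rho(N)=|\Hom(N,\Omega)|,\qquad \sigma(Q)=|\Hom(\Omega,Q)|. \]
These functions are additive on direct sums. If $\rho(N)=0$, then $N$ lies in $\mathcal Q\cap\mathcal N$, and hence $N=0$.

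A pair $(N,Q)$ is called \textit{admissible} if $N$ is an indecomposable module in $\mathcal N$, $Q$ is an indecomposable module in $\mathcal Q$, $\sigma(Q)>0$, and $\Ext^1(N,Q)\neq0$. Its \textit{weight} is $\rho(N)+\sigma(Q)$.

\begin{lem}\label{lem4}
There exists an admissible pair.
\end{lem}

\begin{proof}
Let $X$ be the middle term of an external short path of $\T$. Denote by $Q$ the intersection of the kernels of all homomorphisms from $X$ to modules in $\T$, and put $N=X/Q$. Then $N\neq0$, and there is a monomorphism $u:N\to T_0$ with $T_0$ in $\add(\T)$. In particular, $\Hom(\mathcal Q,N)=0$. Let $v:X\to N$ be the canonical epimorphism.

We claim that $u$ lies in $\rad^\infty$. Fix $s\geq1$. Since $X$ is not in $\T$, we may factor $uv$ through right almost split homomorphisms $s$ times. This gives $uv=gh$, where $h:X\to T_s$ with $T_s$ in $\add(\T)$, and $g\in\rad^s(T_s,T_0)$. By the definition of $Q$, we have $h=h'v$ for some $h':N\to T_s$. Then $u=gh'$ belongs to $\rad^s$, which proves the claim.

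For any $f:T\to N$ with $T$ in $\T$, we now have $uf\in\rad^\infty(T,T_0)=0$, and so $f=0$. Thus $N$ belongs to $\mathcal N$. It follows that every homomorphism from $\T$ to $X$ has its image in $Q$, so $\Hom(\Omega,Q)\neq0$. Further, since $\Ext^1(N,\T)=0$, every homomorphism from $Q$ to a module in $\T$ extends to $X$, and hence vanishes on $Q$. Thus $Q$ belongs to $\mathcal Q$.

Choose an indecomposable direct summand $Q_1$ of $Q$ with $\sigma(Q_1)>0$. If $\Ext^1(N,Q_1)=0$, then the projection $Q\to Q_1$ extends to $X$, and $Q_1$ is a direct summand of $X$. This is impossible, because $X$ is indecomposable and $N\neq0$. Hence $\Ext^1(N_1,Q_1)\neq0$ for an indecomposable direct summand $N_1$ of $N$, and $(N_1,Q_1)$ is admissible.
\end{proof}

The next lemma modifies both members of an admissible pair by the same module of $\T$.

\begin{lem}\label{lem5}
Let $(N,Q)$ be an admissible pair of minimal weight. There are mouth modules $R$ and $R'$ with the following property. For every module $M$ in $\T$ with quasi-socle $R$ and quasi-top $R'$, there exist exact sequences
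\[ 0\to N\to N'\to M\to0,\qquad 0\to M\to Q'\to Q\to0 \]
such that $(N',Q')$ is an admissible pair.
\end{lem}

\begin{proof}
Since $\rho(N)>0$ and $\sigma(Q)>0$, the formulas \eqref{ar} provide mouth modules $R$ and $R'$ with $\Ext^1(R,N)\neq0$ and $\Ext^1(Q,R')\neq0$. Let $M$ have quasi-socle $R$ and quasi-top $R'$.

(1) \textit{The module $N'$.} The restriction $\Ext^1(M,N)\to\Ext^1(R,N)$ is surjective, because $\Ext^2(M/R,N)=0$. Choose an extension
\[ \xi:\quad 0\to N\to N'\to M\to0 \]
whose restriction to $R$ does not split.

Let $S$ be a mouth module. By Lemma \ref{lem2}(i), the pull-back of $\xi$ along a nonzero homomorphism $S\to M$ does not split. So the connecting map $\Hom(S,M)\to\Ext^1(S,N)$ is injective. As $\Hom(S,N)=0$, we get $\Hom(S,N')=0$. Moreover, $\Hom(\mathcal Q,N')=0$, since the same holds for $N$ and $M$. Hence $N'$ belongs to $\mathcal N$.

In particular $\Ext^1(N',\Omega)=0$, and we have an exact sequence
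\[ 0\to\Hom(M,\Omega)\to\Hom(N',\Omega)\to\Hom(N,\Omega)\to\Ext^1(M,\Omega)\to0 . \]
By \eqref{e}, this gives $\rho(N')=\rho(N)$. Further, $\Ext^1(M,Q)=0=\Ext^2(M,Q)$, and hence
\[ \Ext^1(N',Q)\cong\Ext^1(N,Q)\neq0 . \]

So some indecomposable direct summand $N''$ of $N'$ forms an admissible pair with $Q$. If $N''\neq N'$, then $\rho(N'')<\rho(N')=\rho(N)$, because $\rho$ is positive on the nonzero modules in $\mathcal N$. This contradicts the minimality of the weight. Therefore $N'$ is indecomposable, and $(N',Q)$ is again an admissible pair of minimal weight.

(2) \textit{The module $Q'$.} The kernel of the epimorphism $M\to R'$ lies in $\add(\T)$. So the induced map $\Ext^1(Q,M)\to\Ext^1(Q,R')$ is surjective, by \eqref{ar}. Choose an extension
\[ \eta:\quad 0\to M\to Q'\to Q\to0 \]
whose push-out along $M\to R'$ does not split.

By Lemma \ref{lem2}(i), the connecting map $\Hom(M,S)\to\Ext^1(Q,S)$ is injective for every mouth module $S$. As $\Hom(Q,S)=0$, the module $Q'$ belongs to $\mathcal Q$. Then $\Ext^1(\Omega,Q')=0$, and the exact sequence
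\[ 0\to\Hom(\Omega,M)\to\Hom(\Omega,Q')\to\Hom(\Omega,Q)\to\Ext^1(\Omega,M)\to0 \]
and \eqref{e} give $\sigma(Q')=\sigma(Q)$. Further, $\Ext^1(N',M)=0=\Ext^2(N',M)$, and hence
\[ \Ext^1(N',Q')\cong\Ext^1(N',Q)\neq0 . \]

We claim that $\sigma$ is positive on every nonzero direct summand of $Q'$. Suppose that $Q'=Y\oplus Z$ with $Y\neq0$ and $\sigma(Y)=0$. Then $\Hom(M,Y)=0$, so $M\subseteq Z$ and $Q\cong Y\oplus Z/M$. Since $Q$ is indecomposable, we get $Z=M$. Then $\eta$ splits, a contradiction.

As in (1), the minimality of the weight of $(N',Q)$ now shows that $Q'$ is indecomposable. Thus $(N',Q')$ is admissible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By Lemma \ref{lem4}, there is an admissible pair $(N,Q)$ of minimal weight. Take $R$, $R'$, $M$, $N'$, $Q'$ as in Lemma \ref{lem5}, and let $m$ be the quasi-length of $M$. Choose a nonsplit exact sequence
\begin{equation}\label{glue}
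0\to Q'\to E\to N'\to0 .
\end{equation}

The module $E$ is indecomposable. Indeed, $\Hom(Q',N')=0$, so every endomorphism of $E$ preserves $Q'$. A decomposition $E=Y\oplus Z$ therefore induces decompositions
\[ Q'=(Q'\cap Y)\oplus(Q'\cap Z),\qquad N'\cong Y/(Q'\cap Y)\oplus Z/(Q'\cap Z). \]
Since $Q'$ is indecomposable, we may assume that $Q'\subseteq Y$. Since $N'$ is indecomposable, either $Z=0$ or $Y=Q'$. The second possibility is excluded, because \eqref{glue} does not split.

Moreover, $E$ does not belong to $\T$, because it contains the nonzero module $Q'$ from $\mathcal Q$.

Now $M$ is both a quotient and a submodule of $E$, by means of
\[ \pi:E\to N'\to M,\qquad \iota:M\to Q'\to E . \]
The homomorphisms $\pi$ and $\iota$ lie in $\rad^\infty$, as $E$ and $M$ belong to different components. Hence $\varphi\mapsto\iota\varphi\pi$ is an injective $K$-linear map $\End(M)\to L_\T(E)$. By Lemma \ref{lem2}(ii), we obtain $|L_\T(E)|\geq m/r$. On the other hand,
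\[ |E|=|N|+|Q|+2|M|\leq m\,(|N|+|Q|+2|\Omega|). \]
So $|L_\T(E)|\geq c|E|$, where $c^{-1}=r(|N|+|Q|+2|\Omega|)$ does not depend on $M$. Since $m$ may be taken arbitrarily large, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The statements (i) and (ii) clearly exclude each other. If $\T$ is not generalized standard, then (ii) holds by Lemma \ref{lem1}.

Assume that $\T$ is generalized standard. It is faithful over $B$, so Lemma \ref{lem3} applies. If $\T$ has an external short path in $\ind B$, then (ii) holds by Proposition \ref{prop}.

In the remaining case, $\T$ is a sincere stable tube of $\Gamma_B$ without external short paths. By the theorem of Reiten and Skowro\'nski \cite{RS}, an algebra admitting such a tube is concealed canonical. Let $E$ be a module in $\ind B$. If $E$ lies in $\T$, then $L_\T(E)=0$ because $\T$ is generalized standard. Otherwise $\Hom_B(E,\T)=0$ or $\Hom_B(\T,E)=0$, and again $L_\T(E)=0$. Thus (i) holds.
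\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{pf2}

From now on, $K$ is an algebraically closed field. If $B$ is a quotient algebra of $A$, then $\rad_B^\infty(X,Y)\subseteq\rad_A^\infty(X,Y)$ for all $X,Y$ in $\mo B$. Hence the class of algebras with sublinear loops is closed under quotients.

\begin{lem}\label{lem6}
An algebra $A$ with sublinear loops is tame.
\end{lem}

\begin{proof}
Suppose that $A$ is not tame. By Drozd's theorem \cite{Dr}, \cite{CB1}, there is a $K\langle x,y\rangle$-$A$-bimodule, free of finite rank $s\geq1$ over $K\langle x,y\rangle$, such that the associated tensor functor preserves indecomposability of finite dimensional modules. Let $F:\mo\Lambda\to\mo A$ be its restriction to the modules over $\Lambda=K[x,y]/(x,y)^2$.

The functor $F$ is exact and multiplies dimensions by $s$. So it is faithful and reflects isomorphisms. As it preserves indecomposability, it maps $\rad_\Lambda$ into $\rad_A$, and hence $\rad_\Lambda^\infty$ injectively into $\rad_A^\infty$.

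The band module $\Lambda/(x-y)$ lies on the mouth of a homogeneous tube of $\Gamma_\Lambda$ \cite{BR}, and it is not a brick. By Lemma \ref{lem1}, there are modules $E_n$ in $\ind\Lambda$ with $|E_n|=2n$ and $|\rad_\Lambda^\infty(E_n,E_n)|\geq n$. Then $|F(E_n)|=2sn$ and $|\rad_A^\infty(F(E_n),F(E_n))|\geq n$, a contradiction.
\end{proof}

We need the following facts from Ringel's theory \cite[(4.3), (5.2)]{Ri}. Let $C$ be a tame concealed or tubular algebra, and let $\chi_C$ be its Euler form.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\item The radical of $\chi_C$ contains a vector with all coordinates positive.
\item For each such vector $h$, there are infinitely many pairwise nonisomorphic indecomposable modules of dimension vector $h$. They all lie in one separating family of stable tubes, and all but finitely many tubes of this family are homogeneous.
\item Every homomorphism from a projective to an injective $C$-module factors through the additive category of any prescribed tube of this family. In particular, each of these tubes is faithful.
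\end{enumerate}

\begin{lem}\label{lem7}
Let $C$ be a tame concealed or tubular algebra, and let $h$ be as in {\rm(b)}. Then any infinite set $\mathcal X$ of pairwise nonisomorphic indecomposable $C$-modules of dimension vector $h$ has zero annihilator.
\end{lem}

\begin{proof}
Let $J=\ann_C(\mathcal X)$ and $C'=C/J$. A stable tube contains only finitely many modules of a given dimension, so $\mathcal X$ meets infinitely many tubes. We may therefore choose a homogeneous tube $\T$ of the family in (b) which meets $\mathcal X$ and contains no projective $C'$-module.

Let $X$ be a module in $\T$ with $XJ=0$, and let $0\to X\to Y\to X\to0$ be the almost split sequence in $\mo C$. The projective cover $P\to X$ in $\mo C'$ is not a split epimorphism, so it factors through $Y\to X$. Then $Y$ is the sum of its submodule $X$ and the image of $P$, and hence $YJ=0$.

The neighbours of $X$ in $\T$ are direct summands of $Y$. Since $\T$ is connected, we conclude that $J$ annihilates $\T$. So $J=0$, by (c).
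\end{proof}

\begin{prop}\label{prop2}
Let $A$ be a tame algebra. Then there are only finitely many ideals $I$ of $A$ such that $A/I$ is tame concealed or tubular.
\end{prop}

\begin{proof}
Let $I$ be such an ideal and $C=A/I$. Since $\dim_KC\leq\dim_KA$, there are only finitely many possibilities for the Cartan matrix of $C$, and hence for $\chi_C$. So there is a number $d_0$, independent of $I$, such that a vector $h$ as in (a) may be chosen with coordinate sum $d\leq d_0$.

For each $d\leq d_0$, fix a finite set of $K[x]$-$A$-bimodules as in the definition of tameness. By (b), one of these bimodules, say $M$, has infinitely many pairwise nonisomorphic fibres $M/(x-\lambda)M$ which are indecomposable $C$-modules of dimension vector $h$.

Then $MI\subseteq(x-\lambda)M$ for infinitely many $\lambda$. As $M$ is free over $K[x]$, we get $MI=0$. Conversely, $\ann_A(M)$ annihilates all these fibres, and so $\ann_A(M)\subseteq I$, by Lemma \ref{lem7}. Thus $I=\ann_A(M)$ for one of finitely many fixed bimodules $M$.
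\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The algebra $A$ is tame by Lemma \ref{lem6}. Proposition \ref{prop2} gives the finite list $B_i=A/I_i$, $1\leq i\leq p$, of its tame concealed or tubular quotient algebras.

(i) Let $\T$ be a stable tube of $\Gamma_{A'}$, where $A'$ is a quotient algebra of $A$. Then $B=B(\T)$ is a quotient algebra of $A$, so it is tame and has sublinear loops. This excludes the statement (ii) of Theorem \ref{thm1}. Hence $\T$ is generalized standard and $B$ is concealed canonical. A concealed canonical algebra is tame concealed, tubular or wild, according to its weight type \cite{LM}, \cite{Ri}. Therefore $B$ is one of $B_1,\ldots,B_p$.

(ii) By a theorem of Crawley-Boevey \cite[Corollary E]{CB1}, over a tame algebra all but finitely many indecomposable modules of each dimension lie in homogeneous tubes. So (ii) follows from (i).

(iii) By \cite[Theorem 5.4]{CB2}, a generic $A$-module has the form $K(x)\otimes_\Sigma M$. Here $\Sigma=K[x,f^{-1}]$ for a nonzero polynomial $f$, and $M$ is a $\Sigma$-$A$-bimodule, free of finite rank over $\Sigma$, whose fibres $M/(x-\lambda)M$ with $f(\lambda)\neq0$ are indecomposable and pairwise nonisomorphic. By (ii), one of the ideals $I_i$ annihilates infinitely many of these fibres. Then $I_i$ annihilates $M$, and hence the generic module.

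(iv) By (ii), we have
\[ \mu_A(d)\leq\mu_{B_1}(d)+\cdots+\mu_{B_p}(d)\qquad\text{for all } d\geq1 . \]
The tame concealed and the tubular algebras are of linear growth (see \cite[(5.2)]{Ri} and \cite{Sk1}). Hence so is $A$.

(v) The tame concealed algebras are domestic and the tubular algebras are not \cite{Sk1}. By (iii), the algebra $A$ has finitely many generic modules if and only if each $B_i$ has.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
The algebra $A$ is loop-finite, so Theorem \ref{thm2} applies. At most $2n$ components of $\Gamma_A$ contain a projective or an injective module. By \cite{Sk2} (see also \cite[Section 2]{MP}), every regular generalized standard component over a tame algebra is a stable tube. It remains to apply Theorem \ref{thm2}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
Clearly (iv) implies the other statements. Assume that $A$ is of infinite representation type. By the second Brauer-Thrall theorem \cite{Ba}, \cite{Bo}, there are infinitely many pairwise nonisomorphic indecomposable modules of some fixed dimension. So $p\geq1$, by Theorem \ref{thm2}(ii).

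The mouth modules of the homogeneous tubes in a separating family of $\Gamma_{B_1}$ give infinitely many bricks of one dimension, so (iii) fails. By \cite{DIJ}, an algebra with infinitely many bricks has infinitely many indecomposable $\tau$-rigid modules. These modules are rigid, so (i) and (ii) fail as well.
\end{proof}

\section{Examples}\label{exs}

The first example shows that loop-finiteness is much weaker than cycle-finiteness, even when only cycles of length two are considered.

\begin{ex}\label{ex1}
Let $A$ be the algebra with radical square zero whose quiver has two arrows $\alpha,\beta:1\to2$ and one arrow $\gamma:2\to1$. Let $H=A/(\gamma)$ be the Kronecker algebra. The indecomposable $A$-modules are the indecomposable $H$-modules and the projective module $P_2$, which has top $S_2$ and radical $S_1$.

Let $X$ and $Y$ be $H$-modules. Every homomorphism $X\to P_2$ has its image in the radical of $P_2$, and every homomorphism $P_2\to Y$ vanishes on this radical. So all compositions $X\to P_2\to Y$ are zero, and $\rad_A^s(X,Y)=\rad_H^s(X,Y)$ for all $s$. Since $H$ is loop-finite and $\End_A(P_2)=K$, the algebra $A$ is loop-finite.

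As $P_2$ is projective, the stable tubes of $\Gamma_H$ are also components of $\Gamma_A$. Every module $R$ in these tubes has $S_1$ in its top and $S_2$ in its socle. So it lies on a cycle $R\to P_2\to R$ of homomorphisms from $\rad_A^\infty$. Thus the results of \cite{MPS} apply to none of these tubes. They are sincere and have external short paths in $\ind A$, which disappear over their faithful algebra $H$, as Theorem \ref{thm1} predicts.
\end{ex}

The second example shows that both sources of infinite loops in the proof of Theorem \ref{thm1} occur.

\begin{ex}\label{ex2}
The homogeneous tubes of $\Lambda=K[x,y]/(x,y)^2$ are not generalized standard, and Lemma \ref{lem1} applies to them. Since $\Lambda$ is domestic, having sublinear loops is not necessary for linear growth.

Now let $A$ be the gentle algebra with arrows $\alpha_1,\alpha_2:1\to2$ and $\beta_1,\beta_2:2\to3$, and relations $\alpha_1\beta_2=0=\alpha_2\beta_1$. It occurs in the work of Burban and Drozd \cite{BD} on the nodal cubic. For $\lambda\neq0$, let $R$ be the module with basis $v,v_1,v_2,w$ and
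\[ v\alpha_1=v_1,\qquad v\alpha_2=v_2,\qquad v_1\beta_1=w,\qquad v_2\beta_2=\lambda w . \]
Then $R$ is a band module, so it lies on the mouth of a homogeneous tube $\T$ \cite{BR}. It is a brick, being generated by $v$ and one-dimensional at the vertex $1$. Hence $\T$ is generalized standard. On $R[2]$, the paths $\alpha_1\beta_1$ and $\alpha_2\beta_2$ act as the identity matrix and as a Jordan block of size two. It follows that $\T$ is faithful.

The algebra $A$ is tame. It is not tame concealed, because deleting the vertex $3$ leaves the Kronecker algebra. It is not tubular, because it has only three simple modules. So $A$ is not concealed canonical, and the statement (ii) of Theorem \ref{thm1} holds for $\T$. Here no module in $\T$ has an infinite loop, and the required modules are those constructed in Section \ref{pf1}.
\end{ex}

\end{document}
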